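\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cb}{\mathbf{c}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\VV}{\Omega}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\En}{\mathbb{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\DDet}{Det}
\DeclareMathOperator{\diag}{diag}
\newcommand{\scalar}[1]{\left\langle#1\right\rangle}

\title[A short proof of the Lukacs--Olkin--Rubin theorem]{A short proof of the Lukacs--Olkin--Rubin theorem with densities on symmetric cones}
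\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ko\l{}odziejek's version of the Lukacs--Olkin--Rubin theorem on symmetric cones, in which positive continuous densities take the place of invariance of the quotient. Two passages to the limit at the vertex of the cone reduce the Olkin--Baker functional equation to the additive Cauchy equation. The division algorithm only has to be continuous, so the homogeneity and differentiability assumed earlier can be dropped.
\end{abstract}
\maketitle

\section{Introduction}
By the theorem of \citet{Lukacs1955}, \textit{two independent, positive, non-degenerate random variables whose sum is independent of their ratio are gamma distributed, with a common scale}. \citet{OlRu1962} carried this over to positive definite matrices, and \citet{CaLe1996} to symmetric cones. There the ratio becomes $U=g(X+Y)X$, where $g$ is a division algorithm, and Wishart laws are obtained provided that the law of $U$ is invariant under rotations of the cone.

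Regularity of the densities can be assumed instead of invariance. This was done for the square root algorithm by \citet{BW2002}, \citet{Kolo2013} and \citet{Gs2013}, and for the Cholesky algorithm, which leads to Riesz laws, by \citet{HaLaZi2008}. \citet[Theorem 4.2]{Kolo2014} then treated positive continuous densities on all irreducible symmetric cones, for every differentiable homogeneous algorithm. That is the theorem we prove here.

Its core is the Olkin--Baker equation $a(\xx)+b(\yy)=c(\xx+\yy)+d(g(\xx+\yy)\xx)$. Following \citet{WES4}, the solution in \citet{Kolo2014} begins by rescaling $(\xx,\yy)$, as does that of \citet{Gs2013}. This produces an additive Pexider equation for each scale. Further functional equations determine how the solutions depend on the scale, and so isolate the linear part of $a$ and $b$. A limit then leads to a logarithmic Pexider equation for what is left.

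We find the logarithmic parts first. Up to constants they are just $c-b$ and $c-a$, as one sees by letting the quotient tend to $0$. Letting the sum tend to $0$ then shows that $a+b-c$ is affine. No Pexider equation, no equation in the scale and no one-dimensional case has to be solved, and homogeneity of the algorithm is never used. We also prove the two Cauchy-type results that identify the Wishart and Riesz cases, so that only textbook facts about symmetric cones are quoted. Along the way we show that the scale parameter lies in the cone for every algorithm, a point left open in \citet{Kolo2014}.

Several ingredients are due to Ko\l{}odziejek. The limit in the quotient occurs in \citet{Kolo2014}, after the rescaling. The pair of substitutions in Step 1 of our proof of Theorem \ref{OB} has a close parallel in \citet{Kolo2015}, where a limit at the vertex also serves to show that a remainder is constant. That paper concerns a different equation, and it relies on homogeneity and on the known scalar solution. Lemma \ref{cauchy} follows the plan of \citet{wC2013}: restrict to a Jordan frame, then pass to a subalgebra of rank two or conjugate a Frobenius transformation. We replace the main computation of that paper by one identity between $2\times2$ matrices, an instance of the factorizations into positive definite matrices studied by \citet{Ba1968}.

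Section \ref{prel} fixes the notation. The functional equations are solved in Section \ref{funeq}, and the characterization is deduced in Section \ref{secLUK}.

\section{Preliminaries}\label{prel}
The facts about cones collected here can be found in \citet[Chapters III, IV, VI and VII]{FaKo1994}.

Let $\En$ be a simple Euclidean Jordan algebra of dimension $n$ and rank $r$, with unit $\ee$ and scalar product $\scalar{\xx,\yy}=\tr(\xx\yy)$. Write $\LL(\xx)\yy=\xx\yy$ and $\PP(\xx)=2\LL(\xx)^2-\LL(\xx^2)$. A \emph{Jordan frame} is a system $(\cb_i)_{i=1}^r$ of orthogonal primitive idempotents with sum $\ee$. Every $\xx\in\En$ equals $\sum_i\lambda_i\cb_i$ for some frame, and then $\tr\xx=\sum_i\lambda_i$ and $\det\xx=\prod_i\lambda_i$. The elements whose eigenvalues $\lambda_i$ are all positive form the irreducible symmetric cone $\VV$. We have $\scalar{\xx,\yy}\geq0$ for $\xx,\yy\in\bar\VV$. The set $\DD=\{\ub\in\VV\colon\ee-\ub\in\VV\}$ is open and bounded.

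Let $G$ be the identity component of the group of linear automorphisms of $\VV$. It contains the positive scalars and the maps $\PP(\xx)$, $\xx\in\VV$, and its subgroup $K=\{k\in G\colon k\ee=\ee\}$ is compact. The determinant of a linear map on $\En$ is denoted by $\DDet$. A \emph{multiplication algorithm} is a map $w\colon\VV\to G$ with $w(\xx)\ee=\xx$, and $g(\xx)=w(\xx)^{-1}$ is the corresponding \emph{division algorithm}. The formulas
\begin{align}\label{uv}
\xx=w(\vb)\ub,\qquad \yy=w(\vb)(\ee-\ub)
\end{align}
define a bijection of $\DD\times\VV$ onto $\VV^2$, with inverse $\vb=\xx+\yy$, $\ub=g(\xx+\yy)\xx$. The first basic example is $w_1(\xx)=\PP(\xx^{1/2})$.

For an idempotent $\cb$, the space $\En$ is the direct sum of the eigenspaces $\En(\cb,\lambda)$ of $\LL(\cb)$, $\lambda=1,\frac12,0$. Fix a frame. The spaces $\En_{ij}=\En(\cb_i,\frac12)\cap\En(\cb_j,\frac12)$, $i\neq j$, have a common dimension $d_0\geq1$, and $n/r=1+(r-1)d_0/2$. If $\zz\in\En_{ij}$, then $\zz^2=\frac12\scalar{\zz,\zz}(\cb_i+\cb_j)$.

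For $\zz\in\bigoplus_{k>j}\En_{jk}$, the operator $N=\LL(\zz)+2[\LL(\zz),\LL(\cb_j)]$ maps
\begin{align}\label{N}
\En(\cb_j,1)\to\En(\cb_j,\tfrac12)\to\En(\cb_j,0)\to\{0\},
\end{align}
and $\exp N$ is called a \emph{Frobenius transformation}. These transformations and the maps $\PP(\sum_i\lambda_i\cb_i)$, $\lambda_i>0$, generate the \emph{triangular group} $\TT\subset G$. Each $\xx\in\VV$ equals $t_\xx\ee$ for exactly one $t_\xx\in\TT$, which gives the second basic example $w_2(\xx)=t_\xx$. Both $w_1$ and $w_2$ are continuous and send $\ee$ to the identity map. Each $\xx\in\VV$ has a decomposition
\begin{align}\label{gauss}
\xx=\tau_1\cdots\tau_{r-1}\Big(\sum_i\lambda_i\cb_i\Big),\qquad\lambda_i>0,
\end{align}
with Frobenius transformations $\tau_j$. In terms of it, the \emph{generalized power function} with exponent $s\in\RR^r$ is $\Delta_s(\xx)=\prod_i\lambda_i^{s_i}$ \citep[Section VI.3]{FaKo1994}. It is homogeneous, and $\Delta_{(p,\ldots,p)}=\det^p$.

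In triangular coordinates the gamma integral of $\VV$ splits into Gaussian integrals and Euler's integrals for $\Gamma(s_j-(j-1)d_0/2)$ \citep[Theorem VII.1.1 and its proof]{FaKo1994}. Thus
\begin{align}\label{gamma}
\int_\VV\Delta_{s-n/r}(\xx)e^{-\tr\xx}\,d\xx<\infty\quad\Longleftrightarrow\quad s_j>(j-1)d_0/2\ \text{ for }j=1,\ldots,r.
\end{align}
For such $s$ and for $\ab\in\VV$, the \emph{Riesz distribution} $R_{s,\ab}$ is the law on $\VV$ with density proportional to $\Delta_{s-n/r}(\xx)e^{-\scalar{\ab,\xx}}$. The choice $s=(p,\ldots,p)$, $p>n/r-1$, gives the \emph{Wishart distribution} $\gamma_{p,\ab}$.

\section{Functional equations}\label{funeq}

\subsection{Logarithmic Cauchy functions}
A function $\alpha\colon\VV\to\RR$ is \emph{$w$-logarithmic}, and $e^\alpha$ is \emph{$w$-multiplicative}, if
\begin{align}\label{wC}
\alpha(w(\vb)\yy)=\alpha(\vb)+\alpha(w(\ee)\yy),\qquad\vb,\yy\in\VV.
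\end{align}
This forces $\alpha(\ee)=0$. The following lemma is needed only for the two special cases of the main theorem.

\begin{lemma}\label{cauchy}
Let $\alpha$ be continuous and $w$-logarithmic.
\begin{enumerate}
\item If $w=w_1$, then $\alpha=\kappa\log\det$ for some $\kappa\in\RR$.
\item If $w=w_2$, then $\alpha=\log\Delta_s$ for some $s\in\RR^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $h\in G$ for which $\alpha\circ h-\alpha$ is constant form a group $H$. The constant is $\chi(h)=\alpha(h\ee)$, and $\chi\colon H\to\RR$ is a homomorphism. By \eqref{wC}, $H$ contains $\PP(\VV)$ in case (1) and $\TT$ in case (2). Take an arbitrary frame in case (1), and the frame of $\TT$ in case (2). Since $\PP(\sum_i\lambda_i^{1/2}\cb_i)\cb_j=\lambda_j\cb_j$, the map $(\lambda_i)\mapsto\alpha(\sum_i\lambda_i\cb_i)$ is a continuous homomorphism from $(0,\infty)^r$ to $\RR$. Hence, for some $s\in\RR^r$,
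\begin{align}\label{frame}
\alpha\Big(\sum_i\lambda_i\cb_i\Big)=\sum_is_i\log\lambda_i.
\end{align}

(1) Let $i\neq j$ and choose $\zz\in\En_{ij}$ with $\zz^2=\cb_i+\cb_j$. Then $\cb_i,\cb_j,\zz$ span a copy of the Jordan algebra of real symmetric $2\times2$ matrices, which is annihilated by $\ee-\cb_i-\cb_j$. For such a matrix $A$ put
\[
[A]=A_{11}\cb_i+A_{22}\cb_j+A_{12}\zz+(\ee-\cb_i-\cb_j).
\]
It follows that $\PP([A])[B]=[ABA]$, and that $[A]\in\VV$ when $A$ is positive definite. The identity
\[
\begin{pmatrix}5&9\\9&19\end{pmatrix}
\begin{pmatrix}5&-2\\-2&1\end{pmatrix}
\begin{pmatrix}1&0\\0&7\end{pmatrix}
=7\begin{pmatrix}1&-1\\1&1\end{pmatrix}
\]
shows that the rotation $Q$ through $\pi/4$ is a product of three positive definite matrices. So some $h\in H$ satisfies $h[B]=[QBQ^T]$ for all $B$. As $h$ fixes $[I]=\ee$, we have $\alpha\circ h=\alpha$. But $h^2[\diag(2,1)]=[\diag(1,2)]$, and therefore $s_i=s_j$. The common value $\kappa=\alpha(2\ee)/(r\log2)$ does not depend on the frame, so \eqref{frame} says that $\alpha=\kappa\log\det$.

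(2) Let $\tau=\exp N$ be a Frobenius transformation. The map $h=\PP(\ee-\frac12\cb_j)\in\TT$ acts on the three eigenspaces in \eqref{N} as the scalars $\frac14,\frac12,1$. Hence $hNh^{-1}=2N$, so $h\tau h^{-1}=\tau^2$ and $\chi(\tau)=0$. Thus $\alpha\circ\tau=\alpha$, and \eqref{gauss} and \eqref{frame} give $\alpha=\log\Delta_s$.
\end{proof}

\subsection{The Olkin--Baker functional equation}
We write the equation in the variables \eqref{uv}. In this subsection nothing is assumed about the multiplication algorithm $w$.

\begin{theorem}[Olkin--Baker equation for an arbitrary algorithm]\label{OB}
Suppose that continuous functions $a,b,c\colon\VV\to\RR$ and a function $d\colon\DD\to\RR$ satisfy
\begin{align}\label{main}
a(w(\vb)\ub)+b(w(\vb)(\ee-\ub))=c(\vb)+d(\ub),\qquad(\ub,\vb)\in\DD\times\VV.
\end{align}
Then there are continuous $w$-logarithmic functions $\alpha,\beta$ and a vector $\Lambda\in\En$ such that, up to additive constants,
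\begin{align*}
a(\xx)&=\alpha(\xx)+\scalar{\Lambda,\xx}, & c(\xx)&=\alpha(\xx)+\beta(\xx)+\scalar{\Lambda,\xx},\\
b(\xx)&=\beta(\xx)+\scalar{\Lambda,\xx}, & d(\ub)&=\alpha(w(\ee)\ub)+\beta(w(\ee)(\ee-\ub)).
\end{align*}
\end{theorem}

\begin{proof}
After moving constants into $d$, we may assume that $a(\ee)=b(\ee)=c(\ee)=0$. Put
\[
\alpha=c-b,\qquad\beta=c-a,\qquad\ell=a+b-c,
\]
so that $a=\alpha+\ell$, $b=\beta+\ell$ and $c=\alpha+\beta+\ell$. All limits below are taken as $\eps\downarrow0$.

\emph{Step 1: $\alpha$ and $\beta$ are $w$-logarithmic.} Fix $\vb,\yy\in\VV$. For small $\eps$ we may take $\ub=\eps\yy$ in \eqref{main}, which gives
\[
a(\eps w(\vb)\yy)-d(\eps\yy)=c(\vb)-b(\vb-\eps w(\vb)\yy)\longrightarrow\alpha(\vb).
\]
For the pair $(w(\vb)\yy,\ee)$ in place of $(\vb,\yy)$, this reads
\[
a(\eps w(\vb)\yy)-d(\eps\ee)\longrightarrow\alpha(w(\vb)\yy).
\]
Hence $\alpha(w(\vb)\yy)-\alpha(\vb)=\lim\,(d(\eps\yy)-d(\eps\ee))$ does not depend on $\vb$. Its value at $\vb=\ee$ is $\alpha(w(\ee)\yy)$, which proves \eqref{wC}. Exchanging $a$ with $b$ and $\ub$ with $\ee-\ub$ gives the same for $\beta$.

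\emph{Step 2: $\ell$ is affine.} By Step 1, equation \eqref{main} becomes
\begin{align}\label{ell}
\ell(w(\vb)\ub)+\ell(w(\vb)(\ee-\ub))-\ell(\vb)=\delta(\ub),
\end{align}
where $\delta(\ub)=d(\ub)-\alpha(w(\ee)\ub)-\beta(w(\ee)(\ee-\ub))$. Taking $(\ub,\vb)=(\eps\ee,\xx)$ and using the continuity of $\ell$, we get
\begin{align}\label{flat}
\ell(\eps\xx)-\delta(\eps\ee)=\ell(\xx)-\ell((1-\eps)\xx)\longrightarrow0,
\end{align}
uniformly for $\xx$ in compact subsets of $\VV$. Now fix $\ub$ and take $\vb=\eps\ee$ in \eqref{ell}. Since $\eps^{-1}w(\eps\ee)\in K$, each of the three arguments of $\ell$ has the form $\eps\xx$ with $\xx$ in the compact set $K\ub\cup K(\ee-\ub)\cup\{\ee\}\subset\VV$. By \eqref{flat}, each of the three values is $\delta(\eps\ee)+o(1)$. Thus $\delta(\ub)=\lim\delta(\eps\ee)$, so $\delta$ is a constant $C$.

In view of \eqref{uv}, equation \eqref{ell} now says that $\ell-C$ is additive on $\VV$. It extends to an additive function on $\En=\VV-\VV$ which is continuous on an open set, and hence linear. So $\ell=\scalar{\Lambda,\cdot}+C$ for some $\Lambda\in\En$.
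\end{proof}

\section{The Lukacs--Olkin--Rubin theorem without invariance of the quotient}\label{secLUK}
From now on $w$ is a continuous multiplication algorithm and $g=w^{-1}$. Let $X$ and $Y$ be independent random variables in $\VV$ with densities $f_X$ and $f_Y$, and put
\[
V=X+Y,\qquad U=g(V)X.
\]
The pair $(X,V)$ has density $f_X(\xx)f_Y(\vb-\xx)$. Make the linear substitution $\xx=w(\vb)\ub$ for each fixed $\vb$. By Fubini's theorem, $(U,V)$ has density
\begin{align}\label{joint}
F(\ub,\vb)=\DDet w(\vb)\,f_X(w(\vb)\ub)\,f_Y(w(\vb)(\ee-\ub)),\qquad(\ub,\vb)\in\DD\times\VV.
\end{align}
No derivative of $w$ is involved.

The direct result can be read off at once. Suppose that
\begin{align}\label{fxy}
f_X(\xx)=C_Xe^{\alpha(\xx)}e^{\scalar{\Lambda,\xx}},\qquad f_Y(\xx)=C_Ye^{\beta(\xx)}e^{\scalar{\Lambda,\xx}},\qquad\xx\in\VV,
\end{align}
with constants $C_X,C_Y$ and $w$-multiplicative functions $e^\alpha,e^\beta$. By \eqref{wC}, $F$ is then a function of $\ub$ times a function of $\vb$, so $U$ and $V$ are independent. The converse is the main theorem. Since differentiable algorithms are continuous, it contains Theorem 4.2 of \citet{Kolo2014}.

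\begin{theorem}[Lukacs--Olkin--Rubin theorem for continuous algorithms]\label{lukth}
Assume that $f_X$ and $f_Y$ are strictly positive and continuous on $\VV$, and that $U$ and $V$ are independent. Then \eqref{fxy} holds for some continuous $w$-multiplicative functions $e^\alpha,e^\beta$ and some $\Lambda\in\En$. Moreover $\ab=-\Lambda$ belongs to $\VV$, and:
\begin{enumerate}
\item if $w=w_1$, then $X\sim\gamma_{p_1,\ab}$ and $Y\sim\gamma_{p_2,\ab}$ with $p_1,p_2>n/r-1$;
\item if $w=w_2$, then $X\sim R_{s,\ab}$ and $Y\sim R_{s',\ab}$ with $s_j,s'_j>(j-1)d_0/2$ for $j=1,\ldots,r$.
\end{enumerate}
\end{theorem}

The position of $\ab$ is a matter of integrability alone, and we settle it first.

\begin{lemma}\label{scale}
Let $\alpha$ be continuous and $w$-logarithmic, and let $\ab\in\En$. If $e^{\alpha(\xx)-\scalar{\ab,\xx}}$ is integrable over $\VV$, then $\ab\in\VV$.
\end{lemma}

\begin{proof}
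The measure $\mu(d\xx)=e^{\alpha(\xx)}d\xx$ on $\VV$ is finite on bounded sets. By \eqref{wC},
\[
\mu(w(\vb)B)=\DDet w(\vb)\,e^{\alpha(\vb)}\int_Be^{\alpha(w(\ee)\yy)}\,d\yy
\]
for open $B\subset\VV$. Put $\DD_\vb=w(\vb)\DD=\{\xx\in\VV\colon\vb-\xx\in\VV\}$. Taking $B=\ee+\DD$ and $B=\DD$, we see that $\rho=\mu(\vb+\DD_\vb)/\mu(\DD_\vb)>0$ does not depend on $\vb$.

Suppose that the least eigenvalue $\lambda$ of $\ab$ is not positive, and let $\cb$ be a primitive idempotent that goes with it in the spectral decomposition. Then $\bb=\ab-\lambda\ee\in\bar\VV$ and $\scalar{\bb,\cb}=0$. Let $\vb=\ee+t\cb$ with $t>0$. We have $\DD_\vb\supset\DD$, and $\scalar{\ab,\xx}\leq\scalar{\bb,\xx}\leq\scalar{\bb,2\vb}=2\tr\bb$ for $\xx\in\vb+\DD_\vb$. Hence
\[
\int_{\vb+\DD_\vb}e^{-\scalar{\ab,\xx}}\mu(d\xx)\geq e^{-2\tr\bb}\rho\,\mu(\DD)>0.
\]
But $\tr\xx>t$ on $\vb+\DD_\vb$, so the left side tends to $0$ as $t\to\infty$, a contradiction.
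\end{proof}

\begin{proof}[Proof of Theorem \ref{lukth}]
The density $F$ in \eqref{joint} is positive and continuous on $\DD\times\VV$. By independence, $F(\ub,\vb)F(\ub',\vb')=F(\ub,\vb')F(\ub',\vb)$ almost everywhere, and hence everywhere. Put $(\ub',\vb')=(\ee/2,\ee)$ and take logarithms. The result is \eqref{main} with
\[
a=\log f_X,\quad b=\log f_Y,\quad c(\vb)=a(\vb/2)+b(\vb/2),\quad d(\ub)=\log\frac{F(\ub,\ee)}{F(\ee/2,\ee)}.
\]
Theorem \ref{OB} gives \eqref{fxy}, and Lemma \ref{scale} gives $\ab\in\VV$.

If $w=w_1$ or $w=w_2$, Lemma \ref{cauchy} shows that $f_X(\xx)=C_X\Delta_{s-n/r}(\xx)e^{-\scalar{\ab,\xx}}$ for some $s\in\RR^r$, whose coordinates are all equal when $w=w_1$. For large $M$ we have $\scalar{\ab,\xx}\leq M\tr\xx$ on $\VV$. Since $f_X$ is integrable and $\Delta_{s-n/r}$ is homogeneous, the integral in \eqref{gamma} is finite. So $s_j>(j-1)d_0/2$ for all $j$, which for $s=(p_1,\ldots,p_1)$ means $p_1>n/r-1$. The same argument applies to $Y$.
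\end{proof}

\end{document}
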